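\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Convergence of Affine Eisenstein Series]{Convergence of Affine Kac-Moody Eisenstein Series \\ over Function Fields by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.-H. Lee and P. Lombardo proved that Eisenstein series on affine Kac-Moody groups over a global function field converge everywhere in the Godement range. Their proof constructs a measure on an infinite-dimensional unipotent quotient and computes the constant term. In this paper, we prove their theorem without any integration. A Riemann-Roch count in rank two shows that the series is at most twice the sum of its reduced terms, and there are only finitely many of these.
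\end{abstract}

\maketitle

\section*{Introduction}

The theory of Eisenstein series on a reductive group starts from their convergence in the Godement range. (See Langlands \cite{La} and, for function fields, Harder \cite{H2}.) H. Garland carried this result over to affine Kac-Moody groups over $\mathbb R$. He first obtained convergence almost everywhere from the constant term \cite{R}, and then convergence everywhere \cite{AC}. D. Liu \cite{Liu} developed these methods over number fields. Over function fields, M. Kapranov \cite{Kap} studied the series as geometric generating functions; see also the survey \cite{BK}.

In \cite{LL}, Lee and Lombardo define an ad\`elic Eisenstein series $E_\chi$ on an affine Kac-Moody group over a global function field $F$, and prove that it converges. They construct a projective limit measure, evaluate the constant term by a Gindikin-Karpelevich formula, and bound the result by a theta series. A further argument passes from almost every point to every point. The later proof of Lee, Liu and Oliver \cite{LLO}, for nonsingular symmetrizable Cartan matrices, also goes through the constant term.

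In this paper, we estimate the series directly and prove the following theorem. The notation is that of \cite{LL} and is recalled in Section 1.

\begin{Thm}\label{thm-main}
Suppose that $\mathrm{Re}\,\chi(h_{\alpha_i})<-2$ for $i=1,\dots,l+1$. Let $m=(m_\nu)$ be a finitely supported tuple of integers with $\sum_\nu m_\nu\deg\nu>0$. Then
\[ E_\chi(\xi)=\sum_{\gamma\in\hat\Gamma_F/(\hat\Gamma_F\cap\hat B_F)}\Phi_\chi(\xi\gamma) \]
converges absolutely for every $\xi\in\hat G_{\mathbb A}\eta^{mD}$.
\end{Thm}

The main theorem of \cite{LL} is the case $\xi=h\eta^{mD}u$ with all $m_\nu\ge0$.

The terms of $E_\chi$ are indexed by the rational points of the affine flag variety, and through each point pass $l+1$ distinguished projective lines. Call a point reduced if, on each of these lines, its height is not far above the minimum. A point that is not reduced can be moved along one of the lines to a point of much smaller height. By the Riemann-Roch theorem, the points moved to a given point $y$ contribute at most half as much as $y$ does. So the series is at most twice the sum over the reduced points, which form a finite set.

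Several ingredients are classical. Lowering a height by rank-one moves, with the help of Riemann-Roch, comes from Harder's reduction theory \cite{H1}, and $E_\chi$ is viewed as a count of flags by degree in \cite{H2,Kap}. Lemma \ref{lem-gallery} is a form of the standard inequality between the Iwasawa and Bruhat decompositions (compare \cite{AC,GMP}). Proposition \ref{prop-finite} is in the spirit of Garland's reduction theory \cite{LG1} and of Kapranov's finiteness theorem \cite[Theorem 2.2.1]{Kap}. The closest convergence proof that we know is in \cite[\S4]{CGLLM}, where an $SL_2(\mathbb R)$ estimate is iterated along reduced words, under an extra hypothesis on the root system. We apply the rank-one estimate only once, to the whole series. We have not found this contraction argument in the literature. The proof uses Garland's structure theory \cite{LG1}, stated in Section 1, and basic facts about curves over finite fields. It uses no result of \cite{LL}.

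This paper has four sections. Section 1 fixes notation and defines the series. In Section 2 we count points on a single projective line, and in Section 3 we show that there are finitely many reduced points. Section 4 contains the contraction argument.

\section{Affine Kac-Moody Groups and Eisenstein Series}

In this section, we collect the standard facts needed to define $E_\chi$ and to restrict it to a copy of $SL_2$.

\subsection{Roots and the Weyl Group}

Let $\mathfrak g$ be a split simple real Lie algebra with Cartan subalgebra $\mathfrak h$, root system $\Delta$, simple roots $\alpha_1,\dots,\alpha_l$ and highest root $\alpha_0$. For the associated untwisted affine algebra we write $\hat{\mathfrak h}=\mathfrak h\oplus\mathbb Rc$ and $\hat{\mathfrak h}^e=\hat{\mathfrak h}\oplus\mathbb RD$. The null root $\delta$ vanishes on $\hat{\mathfrak h}$, and $\delta(D)=1$. The remaining simple root is $\alpha_{l+1}=\delta-\alpha_0$, with coroot $c-h_{\alpha_0}$. We abbreviate the simple coroots $h_{\alpha_i}$ to $h_i$; they form a basis of $\hat{\mathfrak h}$. Define $\rho$ by $\rho(h_i)=1$ and $\rho(D)=0$, so that $\rho(c)\ge2$.

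The affine Weyl group $\hat W$ is generated by the reflections $w_i(z)=z-\alpha_i(z)h_i$. Each of its elements has the form $w'T_H$, where $w'$ lies in the finite Weyl group, which fixes $c$ and $D$, and $H$ lies in the coroot lattice of $\mathfrak g$. For $z_0\in\mathfrak h$ and $r,d\in\mathbb R$ we have (\cite[\S6.5]{Kac}, with the sign convention of \cite{R})
\begin{equation}\label{eqn-trans}
T_H(z_0+rc-dD)=z_0+dH+\Big(r+(z_0,H)+\frac d2\|H\|^2\Big)c-dD .
\end{equation}
Here the invariant inner product on $\mathfrak h$ is normalized by $\|h_{\alpha_0}\|^2=2$.

\subsection{The Groups}

Fix a dominant integral weight $\lambda$ with $\lambda(c)>0$ and $\lambda(D)\in\mathbb Z$. Let $V_{\mathbb Z}$ be the Chevalley form of the irreducible module of highest weight $\lambda$, and put $V_R=R\otimes V_{\mathbb Z}$ for a ring $R$. Over a field $k$, each real root $a$ gives a one-parameter group $\chi_a(s)$ of automorphisms of $V_k$. The group $\hat G_k$ is generated by the products
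\[ \chi_\alpha\Big(\sum_j s_jX^j\Big)=\prod_j\chi_{\alpha+j\delta}(s_j),\qquad \alpha\in\Delta,\quad \sum_js_jX^j\in k((X)), \]
which are finite on each vector. Those that involve only positive roots generate $\hat U_k$. We use the following facts from \cite{LG1} (see in particular \S\S13--16).

\begin{enumerate}
\item[(G1)] There are homomorphisms $\varphi_i:SL_2(k)\to\hat G_k$ sending the upper and lower elementary matrices to $\chi_{\alpha_i}(s)$ and $\chi_{-\alpha_i}(s)$. The images $h_{\alpha_i}(s)$ of $\mathrm{diag}(s,s^{-1})$ act on the weight space of $\mu$ by $s^{\mu(h_i)}$. They generate a group $\hat H_k$, and we set $\hat B_k=\hat H_k\ltimes\hat U_k$.
\item[(G2)] $\hat B_k$ belongs to a $BN$-pair in $\hat G_k$ with Weyl group $\hat W$, in which $w_i$ is represented by $\varphi_i(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix})$. Thus $\hat G_k$ is the disjoint union of the cells $\hat B_kw\hat B_k$, and each cell is the product of the cells $\hat B_kw_i\hat B_k$ along a reduced word for $w$. Moreover, $P_i=\hat B_k\cup\hat B_kw_i\hat B_k$ is a group, equal to $\varphi_i(SL_2(k))\hat B_k$.
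\item[(G3)] Let $k$ be a non-Archimedean local field with ring of integers $\mathcal O$, and let $\hat K$ be generated by the $\chi_\alpha(\sigma)$ with $\sigma\in\mathcal O((X))$. Then $\hat K$ preserves $V_{\mathcal O}$, contains $\varphi_i(SL_2(\mathcal O))$, and $\hat G_k=\hat K\hat H_k\hat U_k$.
\end{enumerate}

The next lemma is the usual Levi decomposition of $P_i$. We include a proof for completeness.

\begin{Lem}\label{lem-levi}
Every $u\in\hat U_k$ can be written as $\chi_{\alpha_i}(t)u'$, where $t\in k$ and $p^{-1}u'p\in\hat U_k$ for all $p\in P_i$.
\end{Lem}

\begin{proof}
Grade $V_k$ by giving the weight $\lambda-\sum_j n_j\alpha_j$ the degree $\sum_{j\ne i}n_j$. The groups $\hat H_k$ and $\varphi_i(SL_2(k))$ preserve degrees, while $\chi_a(s)-1$ lowers them for each positive real root $a\neq\alpha_i$. So $P_i$ is block triangular, and taking the block diagonal part is a homomorphism $p\mapsto\bar p$. It is the identity on $\hat H_k$ and on $\varphi_i(SL_2(k))$, and it maps $\hat U_k$ onto $\{\chi_{\alpha_i}(t)\}$. Hence it preserves each of the two cells of $P_i$, and its kernel is a normal subgroup of $P_i$ contained in $\hat U_k$. Now take $\chi_{\alpha_i}(t)=\bar u$.
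\end{proof}

\subsection{The Eisenstein Series}

Let $F$ be a global function field with constant field $\mathbb F_q$, genus $g_F$, class number $N_F$ and ad\`ele ring $\mathbb A$. All logarithms are to the base $q$. At a place $\nu$ we have the completion $F_\nu$, its integers $\mathcal O_\nu$, and a uniformizer $\pi_\nu$ with $\log|\pi_\nu|_\nu=-\deg\nu$. The groups $\hat G_{\mathbb A}$, $\hat H_{\mathbb A}$, $\hat U_{\mathbb A}$ are the restricted products of the local groups with respect to their intersections with $\hat K_\nu$, and $\hat{\mathbb K}=\prod_\nu\hat K_\nu$. The group $\hat\Gamma_F$ consists of the elements of $\hat G_F$ whose diagonal image lies in $\hat G_{\mathbb A}$. It contains every $\varphi_i(SL_2(F))$. Therefore $\hat\Gamma_F\hat B_F=\hat G_F$ by (G2), and the index set of $E_\chi$ is
\[ \mathcal F=\hat\Gamma_F/(\hat\Gamma_F\cap\hat B_F)=\hat G_F/\hat B_F .\]

Fix $m$ as in Theorem \ref{thm-main}, and put $d=\sum_\nu m_\nu\deg\nu>0$. The $\nu$-component of $\eta^{mD}$ acts on the weight space of $\mu$ by $\pi_\nu^{m_\nu\mu(D)}$. Conjugation by it replaces $X$ by $\pi_\nu^{m_\nu}X$, so $\eta^{mD}$ normalizes $\hat G_{\mathbb A}$ and $\hat U_{\mathbb A}$; it also commutes with $\hat H_{\mathbb A}$. By (G3), each $\xi\in\hat G_{\mathbb A}\eta^{mD}$ has a decomposition
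\begin{equation}\label{eqn-iw}
\xi=kau,\qquad k\in\hat{\mathbb K},\quad a=\prod_i h_{\alpha_i}(s_i)\,\eta^{mD},\quad s_i\in\mathbb A^\times,\quad u\in\hat U_{\mathbb A},
\end{equation}
and we may take $u_\nu=1$ for almost all $\nu$. We set
\[ \Log\xi=\sum_i(\log|s_i|)\,h_i-dD\in\hat{\mathfrak h}^e .\]

This does not depend on the decomposition. To see it, it suffices to show that if $\prod_ih_{\alpha_i}(s_i)\,u\in\hat K_\nu$ with $u\in\hat U_{F_\nu}$, then $z=\sum_i\mathrm{ord}_\nu(s_i)h_i$ is zero. Such an element and its inverse are triangular and preserve $V_{\mathcal O_\nu}$, so their diagonal entries are units. Thus every weight vanishes on $z$, and in particular $\lambda(T_Hz)=0$ for all $H$. Since $\lambda(c)>0$, formula \eqref{eqn-trans} gives $z=0$.

For a linear form $\chi:\hat{\mathfrak h}\to\mathbb C$, extended by $\chi(D)=0$, the function in Theorem \ref{thm-main} is $\Phi_\chi(\xi)=q^{\chi(\Log\xi)}$. By the product formula, $\Log$ is right invariant under $\hat\Gamma_F\cap\hat B_F$.

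For the rest of the paper we fix $\xi$. For $x=\gamma\hat B_F\in\mathcal F$ with $\gamma\in\hat\Gamma_F$, we put
\[ Z(x)=\Log(\xi\gamma),\qquad e_i(x)=\alpha_i(Z(x))\in\mathbb Z,\qquad \hgt(x)=\rho(Z(x)) .\]
We call $\hgt(x)$ the \emph{height} of $x$. Note that $\delta(Z(x))=-d$ for all $x$, and that
\[ E_\chi(\xi)=\sum_{x\in\mathcal F}q^{\chi(Z(x))}. \]

\section{Counting Points in Rank One}

In this section, we describe the function $Z$ on a projective line in $\mathcal F$. We first count line subbundles of a bundle of rank two.

\subsection{Lines in a Plane}

For $v\in\mathbb A^2$, let $\|v\|=\prod_\nu\max(|v_1|_\nu,|v_2|_\nu)$. Given $M\in GL_2(\mathbb A)$ and a line $L=Fv$ in $F^2$, we define the integer
\[ e_M(L)=2\log\|Mv\|-\log|\det M| .\]

\begin{Lem}\label{lem-RR}
For every $M\in GL_2(\mathbb A)$ the following hold.
\begin{enumerate}
\item If $L\ne L'$, then $e_M(L)+e_M(L')\ge0$.
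\item Some line $L$ satisfies $e_M(L)\le2g_F$.
\item For each $n\ge0$, at most $N_Fq^{n+2}$ lines satisfy $e_M(L)=n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $v,v'$ is a basis of $F^2$, the product formula and the ultrametric inequality give $|\det M|=|\det(Mv,Mv')|\le\|Mv\|\,\|Mv'\|$.

For the other parts, let $\mathcal E$ be the vector bundle on the curve of $F$ with generic fiber $F^2$ and local lattices $M_\nu^{-1}\mathcal O_\nu^2$. Its degree is $-\log|\det M|$. Lines $L=Fv$ correspond to line subbundles $\mathcal L\subset\mathcal E$, and $\deg\mathcal L=-\log\|Mv\|$. Hence $e_M(L)=\deg\mathcal E-2\deg\mathcal L$. Recall that there are exactly $N_F$ classes of line bundles of each degree (\cite[\S5.1]{St}).

(2) Choose a line bundle $\mathcal N$ with $\deg\mathcal E-2\deg\mathcal N\in\{2g_F-1,2g_F\}$. By the Riemann-Roch theorem,
\[ \dim\mathrm{Hom}(\mathcal N,\mathcal E)\ge(2g_F-1)+2(1-g_F)=1 .\]
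The image of a nonzero map lies in a line subbundle $\mathcal L$ with $\deg\mathcal L\ge\deg\mathcal N$.

(3) Suppose that $e_M(L)=n$. Then $\mathcal E\otimes\mathcal L^{-1}$ is an extension of a line bundle of degree $n$ by the trivial bundle, so $\dim\mathrm{Hom}(\mathcal L,\mathcal E)\le(n+1)+1$. Each subbundle isomorphic to $\mathcal L$ is the image of such a map, so there are at most $q^{n+2}$ of them. Since $n$ determines $\deg\mathcal L$, at most $N_F$ isomorphism classes occur.
\end{proof}

\subsection{Panels}

From now on $P_i$ denotes the subgroup of $\hat G_F$ in (G2). The \emph{$i$-panels} are the fibers of the map $\mathcal F\to\hat G_F/P_i$. The $i$-panel through $\gamma\hat B_F$ consists of the points $\gamma\varphi_i(\sigma)\hat B_F$ with $\sigma\in SL_2(F)$. By (G2), $\varphi_i(\sigma)\in\hat B_F$ exactly when $\sigma$ is upper triangular. So the panel is in bijection with the set of lines $F\sigma v_0$ in $F^2$, where $v_0=\binom10$.

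\begin{Prop}\label{prop-panel}
Let $\Pi$ be an $i$-panel. Then
\begin{equation}\label{eqn-panel}
Z(y)-Z(x)=\tfrac12\big(e_i(y)-e_i(x)\big)h_i\qquad\text{for }x,y\in\Pi .
\end{equation}
Moreover:
\begin{enumerate}
\item $e_i(x)+e_i(y)\ge0$ for distinct $x,y\in\Pi$;
\item $e_i(y)\le2g_F$ for some $y\in\Pi$;
\item for each $n\ge0$, at most $N_Fq^{n+2}$ points of $\Pi$ satisfy $e_i=n$.
\end{enumerate}
In particular, only finitely many points of $\Pi$ have $e_i$ below a given bound.
\end{Prop}

\begin{proof}
Let $x=\gamma\hat B_F\in\Pi$ with $\gamma\in\hat\Gamma_F$, and write $\xi\gamma=kau$ as in \eqref{eqn-iw}. Lemma \ref{lem-levi}, applied at each place, gives $u=\chi_{\alpha_i}(t)u'$ with $t\in\mathbb A$. Since $a$ acts by scalars on the weight spaces, we have $a\chi_{\pm\alpha_i}(s)a^{-1}=\chi_{\pm\alpha_i}(\tau^{\pm1}s)$ for an id\`ele $\tau$ with $\log|\tau|=\alpha_i(\Log a)=e_i(x)$. Put
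\[ A=\begin{pmatrix}1&0\\0&\tau^{-1}\end{pmatrix},\qquad M=A\begin{pmatrix}1&t\\0&1\end{pmatrix}. \]
Then $a\varphi_i(\,\cdot\,)a^{-1}=\varphi_i(A\,\cdot\,A^{-1})$, and $\log|\det M|=-e_i(x)$. For $\sigma\in SL_2(F)$, we move $u'$ to the right and obtain
\[ \xi\gamma\varphi_i(\sigma)\in\hat{\mathbb K}\,\varphi_i(M\sigma A^{-1})\,a\,\hat U_{\mathbb A}. \]
In an Iwasawa decomposition of $M\sigma A^{-1}\in SL_2(\mathbb A)$, the diagonal factor $\mathrm{diag}(r,r^{-1})$ has $|r|=\|M\sigma A^{-1}v_0\|=\|M\sigma v_0\|$. Thus the point $y=\gamma\varphi_i(\sigma)\hat B_F$ satisfies
\[ Z(y)=Z(x)+(\log\|M\sigma v_0\|)\,h_i .\]
Applying $\alpha_i$ gives both \eqref{eqn-panel} and the identity $e_i(y)=e_M(F\sigma v_0)$. Parts (1)--(3) now follow from Lemma \ref{lem-RR}. The last assertion follows from (3), since by (1) at most one point of $\Pi$ has $e_i<0$.
\end{proof}

\section{Finiteness of the Reduced Points}

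In this section, we compare the heights of two points by joining them with a chain of panels. Together with the assumption $d>0$, this gives the finiteness statements needed in Section 4.

\begin{Def}
Let $R$ be a real number. A point $x\in\mathcal F$ is \emph{$R$-reduced} if $e_i(x)\le R$ for $i=1,\dots,l+1$.
\end{Def}

\subsection{Two Inequalities}

\begin{Lem}\label{lem-gallery}
Let $x,y\in\mathcal F$. There are a reduced word $w=w_{i_n}\cdots w_{i_1}$ and points $x=x_0,x_1,\dots,x_n=y$ such that $x_{j-1}$ and $x_j$ are distinct points of one $i_j$-panel. The numbers $t_j=\frac12\big(e_{i_j}(x_{j-1})+e_{i_j}(x_j)\big)$ are nonnegative, and
\[ \hgt(y)\ge\rho(wZ(x))+t_1+\dots+t_n .\]
\end{Lem}

\begin{proof}
Write $x=\gamma\hat B_F$ and $y=\gamma'\hat B_F$, and define $w$ by $\gamma^{-1}\gamma'\in\hat B_Fw^{-1}\hat B_F$. Factoring this cell as in (G2) gives the points $x_j$. By Proposition \ref{prop-panel}, we have $t_j\ge0$ and $Z(x_j)=w_{i_j}Z(x_{j-1})+t_jh_{i_j}$. Therefore
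\[ Z(y)=wZ(x)+\sum_{j=1}^nt_j\,w_{i_n}\cdots w_{i_{j+1}}h_{i_j}. \]
Because the word is reduced, each $w_{i_n}\cdots w_{i_{j+1}}h_{i_j}$ is a positive coroot (\cite[Lemma 3.11]{Kac}), and $\rho$ is at least $1$ on it.
\end{proof}

\begin{Lem}\label{lem-weyl}
For each $R$ there is a constant $C_R$ such that, for every $R$-reduced point $x$ and every $w=w'T_H\in\hat W$,
\[ \rho(wZ(x))\ge\hgt(x)+\frac d2\|H\|^2-C_R .\]
\end{Lem}

\begin{proof}
Write $Z(x)=z_0+rc-dD$ with $z_0\in\mathfrak h$. The conditions $e_i(x)\le R$ say that $\alpha_i(z_0)\le R$ for $i\le l$ and that $\alpha_0(z_0)\ge-d-R$. They confine $z_0$ to a bounded subset of $\mathfrak h$. By \eqref{eqn-trans},
\[ \rho(wZ(x))-\hgt(x)=\rho(w'z_0-z_0)+d\,\rho(w'H)+\rho(c)(z_0,H)+\frac d2\rho(c)\|H\|^2 .\]
The first three terms are $O(1+\|H\|)$, uniformly in $x$ and $w'$. The last is at least $d\|H\|^2$, and $d>0$.
\end{proof}

\subsection{Finiteness}

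\begin{Prop}\label{prop-finite}
\hfill
\begin{enumerate}
\item For each $T$, the set $\mathcal F_T=\{y\in\mathcal F\mid\hgt(y)\le T\}$ is finite.
\item For each $R$, the set of $R$-reduced points is finite.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a point $o\in\mathcal F$. It is $R_0$-reduced for some $R_0$.

(1) Join $o$ to $y\in\mathcal F_T$ as in Lemma \ref{lem-gallery}, and write $w=w'T_H$. The two lemmas give
\[ \frac d2\|H\|^2+t_1+\dots+t_n\le T-\hgt(o)+C_{R_0}. \]
So there are finitely many possibilities for $w$, hence for the word $(i_1,\dots,i_n)$, and the $t_j$ are bounded. Once the word and $x_{j-1}$ are given, $x_j$ lies in a known panel and $e_{i_j}(x_j)=2t_j-e_{i_j}(x_{j-1})$ is bounded above. By Proposition \ref{prop-panel}, this leaves finitely many choices for $x_j$. Hence there are finitely many choices for $y=x_n$.

(2) Let $x$ be $R$-reduced, and this time join $x$ to $o$. The two lemmas give $\hgt(o)\ge\hgt(x)-C_R$. Now apply part (1).
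\end{proof}

\section{Convergence of the Eisenstein Series}

In this final section, we bound the whole series by its reduced terms.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $f(x)=|q^{\chi(Z(x))}|$, and choose $s>2$ with $\mathrm{Re}\,\chi(h_i)\le-s$ for all $i$. Since $s>2$, there is an integer $R\ge2g_F$ such that
\begin{equation}\label{eqn-R}
(l+1)\sum_{n>R}N_Fq^{n+2}\,q^{-s(n-2g_F)/2}\le\frac12 .
\end{equation}
Let $\mathcal R$ be the set of $R$-reduced points.

For each $x\notin\mathcal R$, choose $i$ with $e_i(x)>R$. By Proposition \ref{prop-panel}(2), we can also choose a point $p(x)$ in the $i$-panel through $x$ with $e_i(p(x))\le2g_F$. It follows from \eqref{eqn-panel} that
\[ \hgt(p(x))<\hgt(x)\qquad\text{and}\qquad f(x)\le q^{-s(e_i(x)-2g_F)/2}f(p(x)). \]
A point $y$ lies in one $i$-panel for each $i$, and that panel has at most $N_Fq^{n+2}$ points with $e_i=n>R$. Thus \eqref{eqn-R} yields
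\[ \sum_{x\notin\mathcal R,\ p(x)=y}f(x)\le\frac12f(y)\qquad\text{for every }y\in\mathcal F .\]
Since $p$ lowers the height, it maps $\mathcal F_T\setminus\mathcal R$ into $\mathcal F_T$. Summing over $y\in\mathcal F_T$, we obtain
\[ \sum_{x\in\mathcal F_T}f(x)\le\sum_{x\in\mathcal R}f(x)+\frac12\sum_{y\in\mathcal F_T}f(y). \]
All three sums are finite by Proposition \ref{prop-finite}. Subtracting the last one and letting $T\to\infty$, we conclude that
\[ \sum_{\gamma\in\hat\Gamma_F/(\hat\Gamma_F\cap\hat B_F)}|\Phi_\chi(\xi\gamma)|=\sum_{x\in\mathcal F}f(x)\le2\sum_{x\in\mathcal R}f(x)<\infty. \qedhere \]
\end{proof}

\end{document}
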